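\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}

\title{$L^p$ Cohomology and the Zero-in-the-Spectrum Conjecture in Low Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove the zero-in-the-spectrum conjecture for all finite $2$-complexes. We also prove it for every closed smooth $4$-manifold that is not aspherical, or whose fundamental group has finite asymptotic dimension or a polynomial Dehn function. Both theorems hold for $\ell^p$-cohomology with any $p\in(1,\infty)$, and for $p=2$ both fail one dimension higher.
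\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

On a closed manifold, zero is an eigenvalue of the Laplacian. On the universal cover there may be no square-integrable harmonic form at all. The zero-in-the-spectrum conjecture predicts that zero still belongs to the spectrum of the Laplacian in some degree. Equivalently, the unreduced $\ell^2$-cohomology of the universal cover does not vanish. The conjecture goes back to Gromov \cite{GromovLarge} for aspherical manifolds. Lott \cite{Lott} studied it for arbitrary closed manifolds and finite complexes. He verified it for geometrizable $3$-manifolds and for some classes of $4$-manifolds, including the geometric ones.

The main general tool is higher index theory. The conjecture holds for a closed aspherical manifold whose fundamental group satisfies the strong Novikov conjecture \cite{Lott}\cite{Lueck}. By the work of Yu \cite{YuFAD}\cite{YuEmbedding} and Higson \cite{Higson}, this covers groups with finite asymptotic dimension, and more generally groups with property A. The argument needs a nonzero higher index, which a non-aspherical manifold need not have. Moreover, a torsion-free counterexample to the rational injectivity of the reduced assembly map has recently been announced \cite{OpenAI}.

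In \cite{FW}, Farber and Weinberger disproved the conjecture for finite $3$-complexes and for closed manifolds of dimension at least $6$; see also Higson--Roe--Schick \cite{HRS}. Their fundamental group is a product of three free groups, so it has finite asymptotic dimension and a quadratic Dehn function. Their complex also gives a counterexample among $5$-manifolds (Remark \ref{Rem:five}).

This leaves two cases, which to our knowledge have remained open: does the conjecture hold for finite $2$-complexes, and for closed $4$-manifolds? We answer the first question completely. We write $\ell^pH^*$ for unreduced $\ell^p$-cohomology.

\begin{theorem}[see Theorem \ref{Thm:two}]
Let $K$ be a finite connected complex of dimension at most $2$. Then $\ell^pH^*(\widetilde K)\neq0$ for every $p\in[1,\infty)$. In particular, the zero-in-the-spectrum conjecture holds for $K$.
\end{theorem}

\begin{theorem}[see Theorem \ref{Thm:four}]\label{Intro:four}
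Let $M$ be a closed connected smooth $4$-manifold. Suppose that one of the following holds:
\begin{enumerate}
\item $M$ is not aspherical;
\item $\pi_1(M)$ has finite asymptotic dimension, or more generally property A;
\item $\pi_1(M)$ has a polynomially bounded Dehn function.
\end{enumerate}
Then $\ell^pH^*(\widetilde M)\neq0$ for every $p\in(1,\infty)$. In particular, the zero-in-the-spectrum conjecture holds for $M$.
\end{theorem}

Case (2) with $p=2$ and $M$ aspherical is the known result recalled above, and we use it in the proof. We do not settle the conjecture for aspherical $4$-manifolds which satisfy neither (2) nor (3).

For Theorem \ref{Intro:four} we take the idea of reducing to $p=2$ from Zhang and Zhou \cite{ZZ}, who showed that the $K$-theory of the $L^p$ Roe algebra of a space with finite asymptotic dimension is independent of $p\in(1,\infty)$. They carry out Yu's controlled cutting and pasting on $\ell^p$ with explicit norm bounds, and they reach the exponent $2$ by interpolating between $p$ and its conjugate. We work on cochains, with Poincar\'e duality supplying the conjugate exponent. There is a new difficulty: an exact complex of $\ell^p$ spaces need not have a bounded contraction, so there is no operator to interpolate. We cut and paste the circle connections $e^{i\lambda a}$ instead, and then integrate over $\lambda$. This gives a result that holds in every dimension.

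\begin{theorem}[see Theorem \ref{Thm:monotone}]
Let $K$ be a finite connected complex whose fundamental group has property A, and let $1<r<p<\infty$. If $\ell^pH^k(\widetilde K)=0$ for $k=0,1,2$, then $\ell^rH^k(\widetilde K)=0$ for $k=0,1,2$.
\end{theorem}

Several other ingredients have precedents. Reducing a summable solution modulo $\Z$ is the way Lind and Schmidt construct homoclinic points \cite{LindSchmidt}. Lifting circle-valued maps of finite energy is familiar from Sobolev theory \cite{BBM}. Localization by $\ell^p$ partitions of unity under property A is used by \v Spakula and Zhang \cite{SpakulaZhang}, and our exponential weights are those of Combes and Thomas \cite{CombesThomas}. Bader and Sauer \cite{BaderSauer} obtain integral filling inequalities in low codimension from a different vanishing hypothesis, property (T).

The plan is as follows. Section 2 fixes notation and collects linear estimates. Section 3 treats integral classes and $2$-complexes. Section 4 proves a local estimate for circle connections. It is applied to groups with finite asymptotic dimension in Section 5, and to groups with polynomial Dehn function in Section 6, where the proof of Theorem \ref{Intro:four} is completed. Section 7 contains open problems.

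\section{$L^p$ Zero-in-the-Spectrum Problem}

Let $K$ be a finite connected simplicial complex with fundamental group $\Gamma$ and universal cover $X$. Every finite CW complex is homotopy equivalent to a finite simplicial complex of no larger dimension, so this is no restriction. The vertex set $X^0$ carries the graph metric $\operatorname{dist}$, with closed balls $B(v,R)$. We write $x\sim y$ for adjacent vertices. The letter $C$ denotes constants which depend only on $X$ and on the exponents, and which may change from line to line.

\subsection{$\ell^p$-cohomology}

For $1\le p<\infty$, let $C^k_p$ be the space of $p$-summable alternating complex functions on the ordered $k$-simplices of $X$. The coboundary $d$ is bounded, and
$$df(x,y)=f(y)-f(x),\qquad d\alpha(x,y,z)=\alpha(y,z)-\alpha(x,z)+\alpha(x,y).$$
Taking real parts, a primitive of a real cochain can always be chosen real.

\begin{definition}
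The \textit{$\ell^p$-cohomology} $\ell^pH^*(X)$ is the cohomology of $(C^*_p,d)$, where no closures are taken. We call $X$ \textit{$\ell^p$-acyclic} if $\ell^pH^k(X)=0$ for all $k\geq0$. We write $H^*_c(X;\Z)$ for the cohomology of the finitely supported integral cochains.
\end{definition}

These are the cohomology groups of $K$ with local coefficients in $\ell^p\Gamma$ and in $\Z\Gamma$, so they are homotopy invariants of $K$. The space $X$ is $\ell^2$-acyclic if and only if all its combinatorial Laplacians are invertible. If $K$ triangulates a closed Riemannian manifold, this happens if and only if zero is not in the spectrum of the Hodge Laplacian of $X$ in any degree \cite[Chapters 2 and 12]{Lueck}.

\begin{lemma}\label{Lem:duality}
Suppose that $K$ triangulates a closed oriented $4$-manifold.
\begin{enumerate}
\item If $1<p<\infty$, $1/p+1/q=1$ and $X$ is $\ell^p$-acyclic, then $X$ is $\ell^q$-acyclic.
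\item If $\ell^2H^k(X)=0$ for $k\le2$, then $X$ is $\ell^2$-acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
The Banach dual of $C^*_p$ is the chain complex of $K$ with coefficients in $\ell^q\Gamma$. If $\ell^pH^k(X)=\ell^pH^{k+1}(X)=0$, then $C_p^*$ is exact in degree $k$ and $d(C^k_p)$ is closed. The closed range theorem then gives $H_k(K;\ell^q\Gamma)=0$, and Poincar\'e duality gives $\ell^qH^{4-k}(X)=0$. Both statements follow.
\end{proof}

\subsection{Linear estimates}

For a $1$-cochain $\alpha$ and a function $f$, put
$$\dv\alpha(x)=\frac1{\deg x}\sum_{y\sim x}\alpha(x,y),\qquad Pf(x)=\frac1{\deg x}\sum_{y\sim x}f(y).$$
Thus $\dv df=Pf-f$.

\begin{lemma}\label{Lem:gap}
Let $1<p<\infty$, and suppose that $\ell^pH^k(X)=0$ for $k\le2$. Then:
\begin{enumerate}
\item $\|f\|_p\le C\|df\|_p$ for all $f\in C^0_p$;
\item there is $c>0$ with $|B(v,R)|\ge e^{cR}$ for all $v$ and all integers $R\ge0$;
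\item $\sum_{n\geq0}\|P^n\|_{\ell^r\to\ell^r}<\infty$ for all $r\in(1,\infty)$;
\item $\|\alpha\|_p\le C(\|d\alpha\|_p+\|\dv\alpha\|_p)$ for all $\alpha\in C^1_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $C^0_p$ the coboundary is injective, and its range is the closed space of cocycles. This gives (1). Applied to characteristic functions, (1) says that a finite set $S$ has at least $|S|/C$ boundary edges, which gives (2).

By Cheeger's inequality \cite[Theorem 10.3]{Woess}, it also shows that $\|P\|<1$ on $\ell^2(X^0,\deg)$. Since $P$ is a contraction on $\ell^1(X^0,\deg)$ and on $\ell^\infty(X^0)$, the Riesz--Thorin theorem gives (3).

For (4), the range of $d$ on $C^1_p$ is closed, so there is $\beta\in C^1_p$ with $d\beta=d\alpha$ and $\|\beta\|_p\le C\|d\alpha\|_p$. Then $\alpha-\beta=df$ for some $f\in C^0_p$, and $(P-1)f=\dv\alpha-\dv\beta$. By (3), $P-1$ is invertible on $\ell^p$, and (4) follows.
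\end{proof}

We also need the standard fact that exactness is stable under perturbation.

\begin{lemma}\label{Lem:perturb}
Suppose that $X$ is $\ell^p$-acyclic. There is $\varepsilon>0$ such that, if $d'$ is a differential on $C^*_p$ with $\|d'-d\|\le\varepsilon$, then every $d'$-cocycle $y$ equals $d'x$ for some $x$ with $\|x\|_p\le C\|y\|_p$.
\end{lemma}
\begin{proof}
By the open mapping theorem there is $c\geq1$ such that every $d$-cocycle $w$ has a primitive of norm at most $c\|w\|_p$. Put $\varepsilon=1/(6c)$. If $d'y=0$, choose $y'$ with $dy'=dy$ and $\|y'\|_p\le c\varepsilon\|y\|_p$. Then choose $x$ with $dx=y-y'$ and $\|x\|_p\le2c\|y\|_p$. The $d'$-cocycle $y-d'x=y'+(d-d')x$ has norm at most $\frac12\|y\|_p$. Iterate and sum.
\end{proof}

\section{Integral classes and $2$-complexes}

The following proposition is the reason why the construction of Farber and Weinberger cannot be carried out one dimension lower.

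\begin{proposition}\label{Prop:integral}
Let $1\le p<\infty$, and suppose that $\ell^pH^0(X)=\ell^pH^1(X)=0$. Then the natural map $H^k_c(X;\Z)\to\ell^pH^k(X)$ is injective for $k=0,1,2$.
\end{proposition}
\begin{proof}
Since $\ell^pH^0(X)=0$, the complex $X$ is infinite, and $H^0_c(X;\Z)=0$. Note that an integral $p$-summable cochain is finitely supported.

Let $z$ be a finitely supported integral $1$-cocycle, and suppose that $z=df$ with $f\in C^0_p$ real. Then $f$ is constant modulo $\Z$ and tends to $0$ at infinity. Hence $f$ is integral and finitely supported.

Now let $z$ be a finitely supported integral $2$-cocycle, and suppose that $z=da$ with $a\in C^1_p$ real. Modulo $\Z$, the cochain $a$ is a cocycle. As $X$ is simply connected, there is a function $u$ of modulus one on $X^0$ with
$$u(y)=e^{2\pi ia(x,y)}u(x)\qquad\text{for all }x\sim y.$$
Regard $u$ as a complex $0$-cochain. Then $|du|\le2\pi|a|$, so $du$ is a cocycle in $C^1_p$. Since $\ell^pH^1(X)=0$, there is a constant $\zeta$ with $u-\zeta\in C^0_p$. We have $|\zeta|=1$ because $X$ is infinite. After dividing $u$ by $\zeta$ we may assume that $\zeta=1$.

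Write $u=e^{2\pi if}$ with $f$ real and $|f|\le\frac12$. Then $4|f|\le|u-1|$, so $f\in C^0_p$. The cochain $b=a-df$ is integral and $p$-summable. Hence it is finitely supported, and $db=z$.
\end{proof}

\begin{theorem}\label{Thm:two}
If $\dim K\le2$, then $\ell^pH^*(X)\neq0$ for every $p\in[1,\infty)$.
\end{theorem}
\begin{proof}
Suppose that $X$ is $\ell^p$-acyclic. By Proposition \ref{Prop:integral}, $H^*_c(X;\Z)$ vanishes in all degrees. Thus $\mathrm{Hom}_{\Z\Gamma}(C_*(X;\Z),\Z\Gamma)$ is a bounded exact complex of finitely generated free $\Z\Gamma$-modules, and so it is contractible. Its $\Z\Gamma$-dual $C_*(X;\Z)$ is then contractible too. This contradicts $H_0(X;\Z)=\Z$.
\end{proof}

\begin{corollary}\label{Cor:aspherical}
If $K$ triangulates a closed $4$-manifold and $X$ is $\ell^p$-acyclic for some $p\in[1,\infty)$, then $K$ is aspherical.
\end{corollary}
\begin{proof}
The manifold $X$ is simply connected, hence orientable. By Poincar\'e duality and Proposition \ref{Prop:integral}, $H_k(X;\Z)\cong H^{4-k}_c(X;\Z)=0$ for $k\geq2$. So $X$ is contractible.
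\end{proof}

\section{Controlled estimates for circle connections}

Throughout this section, $1<p<\infty$ and $\ell^pH^k(X)=0$ for $k\le2$. We fix a real cochain $a\in C^1_p$. No constant will depend on $a$.

\subsection{Harmonic sections}

We regard $A=e^{ia}$ as a connection on the trivial line bundle over $X^0$. Its \textit{holonomy} along an edge path is the product of the values of $A$ on the edges. We measure its curvature on a triangle $\sigma$ by
$$\kappa(\sigma)=|e^{i\,da(\sigma)}-1|\le\min\{2,|da(\sigma)|\}.$$
If a closed edge path is the boundary of an integral chain $\sum n_\sigma\sigma$, then its holonomy $h$ equals $\prod e^{in_\sigma da(\sigma)}$. Therefore
\begin{equation}\label{Eq:holonomy}
|h-1|\le\sum|n_\sigma|\,\kappa(\sigma).
\end{equation}
Let $\eta(v,R)$ be the maximum of $|h-1|$ over the closed edge paths based at $v$ of length at most $2R+1$.

\begin{construction}\label{Con:section}
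Define
$$P_af(x)=\frac1{\deg x}\sum_{y\sim x}A(x,y)f(y).$$
We have $|P_af|\le P|f|$ and $\|P_a1-1\|_p\le C\|a\|_p$. By Lemma \ref{Lem:gap}(3), the functions $P_a^n1-1=\sum_{k<n}P_a^k(P_a1-1)$ converge in $\ell^p$. Put
$$s=\lim_{n\to\infty}P^n_a1,\qquad \psi(x,y)=A(x,y)s(y)-s(x)\quad(x\sim y).$$
Then $|s|\le1$ and $P_as=s$. Consequently
\begin{equation}\label{Eq:section}
\sum_{y\sim x}\psi(x,y)=0,\qquad \big||s(y)|-|s(x)|\big|\le|\psi(x,y)|,
\end{equation}
and
\begin{equation}\label{Eq:crude}
\|s-1\|_p+\|\psi\|_p\le C\|a\|_p.
\end{equation}
\end{construction}

\subsection{The local estimate}

For a function $\varphi$ on $X^0$, write $(\varphi\psi)(x,y)=\varphi(x)\psi(x,y)$ and $|\nabla\varphi|(x)=\max_{y\sim x}|\varphi(y)-\varphi(x)|$. It is essential that the constant in the next lemma does not depend on $R$.

\begin{lemma}\label{Lem:local}
There is a constant $C_1$ such that, for every vertex $v$, every integer $R\ge2$ and every $\varphi\geq0$ supported in $B(v,R-2)$,
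$$\|\varphi\psi\|_p\le C_1\big\||\nabla\varphi|\,\psi\big\|_p+C_1\,\eta(v,R)\,\|\varphi\|_p .$$
\end{lemma}
\begin{proof}
Write $\eta=\eta(v,R)$. For $x\in B(v,R)$, let $g(x)$ be the holonomy along a chosen geodesic from $v$ to $x$. Put $t=gs$ on $B(v,R)$ and $t=0$ elsewhere. For $x\in B(v,R-1)$ and $y\sim x$,
$$g(x)\psi(x,y)=g(x)A(x,y)\overline{g(y)}\;t(y)-t(x).$$
The coefficient of $t(y)$ is the holonomy of a closed path at $v$ of length at most $2R+1$. Using $|t|\le1$ and \eqref{Eq:section}, we obtain for such $x$ and $y$
\begin{equation}\label{Eq:gauge}
|dt(x,y)-g(x)\psi(x,y)|\le\eta,\qquad|\dv dt(x)|\le\eta.
\end{equation}

Consider the finitely supported $1$-cochain $\alpha(x,y)=\frac12(\varphi(x)+\varphi(y))\,dt(x,y)$. Direct computation gives
\begin{align*}
\varphi(x)\,dt(x,y)&=\alpha(x,y)-\tfrac12d\varphi(x,y)\,dt(x,y),\\
d\alpha(x,y,z)&=\tfrac12\big(d\varphi(x,y)\,dt(x,z)-d\varphi(x,z)\,dt(x,y)\big),\\
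\dv\alpha(x)&=\varphi(x)\dv dt(x)+\frac1{2\deg x}\sum_{y\sim x}d\varphi(x,y)\,dt(x,y).
\end{align*}
Hence Lemma \ref{Lem:gap}(4) and \eqref{Eq:gauge} give
$$\|\varphi\,dt\|_p\le C\big\||\nabla\varphi|\,dt\big\|_p+C\eta\|\varphi\|_p.$$
Both $\varphi$ and $|\nabla\varphi|$ are supported in $B(v,R-1)$, and $\||\nabla\varphi|\|_p\le C\|\varphi\|_p$. So by \eqref{Eq:gauge} we may replace $dt$ by $\psi$ on both sides, at the cost of a further term $C\eta\|\varphi\|_p$.
\end{proof}

\section{Groups with finite asymptotic dimension}

In this section we paste the local estimates together, and use the result to change the exponent.

\subsection{Cutting and pasting}

\begin{definition}[Yu \cite{YuEmbedding}, Higson--Roe \cite{HigsonRoe}]\label{Def:A}
The group $\Gamma$ has \textit{property A} if for every $\varepsilon>0$ there are an integer $S$ and probability measures $\xi_x$ on $B(x,S)$, $x\in X^0$, such that $\|\xi_x-\xi_y\|_1\le\varepsilon$ whenever $x\sim y$.
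\end{definition}

This depends only on $\Gamma$. Groups with finite asymptotic dimension have property A \cite{HigsonRoe}: the measures come from partitions of unity subordinate to covers with bounded multiplicity and large Lebesgue number.

The next proposition improves \eqref{Eq:crude} to a bound which involves only the curvature.

\begin{proposition}\label{Prop:global}
Let $1<p<\infty$. Suppose that $\Gamma$ has property A and that $\ell^pH^k(X)=0$ for $k\le2$. Then for every real $a\in C^1_p$, in the notation of Section 4,
$$\|\psi\|_p+\big\|1-|s|\big\|_p\le C\|\kappa\|_p.$$
\end{proposition}
\begin{proof}
Let $m$ be the maximal degree of a vertex. Choose $\varepsilon>0$ with $(2C_1)^pm\varepsilon\le\frac12$, and take $S$ and $\xi_x$ as in Definition \ref{Def:A}. Put $\varphi_v(x)=\xi_x(v)^{1/p}$. This function is supported in $B(v,S)$. Since $|b^{1/p}-c^{1/p}|^p\le|b-c|$ for $b,c\ge0$, we have
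$$\sum_v\varphi_v(x)^p=1,\qquad\sum_v|\nabla\varphi_v|(x)^p\le m\varepsilon.$$
Apply Lemma \ref{Lem:local} to each $\varphi_v$ with $R=S+2$, take $p$-th powers and sum over $v$. This gives
$$\|\psi\|_p^p\le\tfrac12\|\psi\|_p^p+C\sum_v\eta(v,S+2)^p.$$

Up to the action of $\Gamma$, there are finitely many closed edge paths of length at most $2S+5$, and each bounds an integral chain. By \eqref{Eq:holonomy}, there is $S'$ such that $\eta(v,S+2)^p\le C\sum_{\sigma\subset B(v,S')}\kappa(\sigma)^p$ for all $v$. The sum over $v$ is therefore at most $C\|\kappa\|_p^p$. As $\|\psi\|_p$ is finite, we get $\|\psi\|_p\le C\|\kappa\|_p$.

Finally, $1-|s|\in C^0_p$ by \eqref{Eq:crude}. Lemma \ref{Lem:gap}(1) and \eqref{Eq:section} give $\|1-|s|\|_p\le C\|\psi\|_p$.
\end{proof}

\subsection{Change of exponent}

We now integrate over scales, as in the proof of the Marcinkiewicz interpolation theorem.

\begin{theorem}\label{Thm:monotone}
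Let $1<r<p<\infty$, and suppose that $\Gamma$ has property A. If $\ell^pH^k(X)=0$ for $k\le2$, then $\ell^rH^k(X)=0$ for $k\le2$.
\end{theorem}
\begin{proof}
We have $C^k_r\subset C^k_p$, which settles $k=0$. A cocycle $\alpha\in C^1_r$ equals $df$ for some $f\in C^0_p$. Then $f=-\sum_nP^n\dv\alpha$, which lies in $C^0_r$ by Lemma \ref{Lem:gap}(3). This settles $k=1$.

Let $F\in C^2_r$ be a cocycle, which we may assume real. Write $F=da$ with $a\in C^1_p$ real. It suffices to find a function $f$ on $X^0$ with $a+df\in C^1_r$.

For $\lambda>0$, let $s_\lambda$ and $\psi_\lambda$ be given by Construction \ref{Con:section} applied to $\lambda a$. Let $(Y_n)$ be the simple random walk on $X^0$ started at $x$. The series
$$W_x=\sum_{n\geq0}a(Y_n,Y_{n+1})$$
converges absolutely almost surely. Indeed, the expected sum of the absolute values is at most $\sum_n(P^na^*)(x)$, where $a^*(y)=\max_{y'\sim y}|a(y,y')|$, and this is finite by Lemma \ref{Lem:gap}(3). Since $P^n_{\lambda a}1(x)$ is the characteristic function of the $n$-th partial sum,
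$$s_\lambda(x)=\E\,e^{i\lambda W_x}.$$
We define $f(x)$ to be a median of $W_x$.

Put $\delta=1/50$. For each vertex $x$, consider the open set
$$\Lambda_x=\big\{\lambda>0:\ |s_\lambda(x)|<1-\delta,\ \text{ or }\ |\psi_\lambda(x,y)|>\delta\text{ for some }y\sim x\big\},$$
and define $w(x)\geq0$ by $w(x)^r=\int_{\Lambda_x}\lambda^{-r-1}\,d\lambda$. By Proposition \ref{Prop:global}, the number of $x$ with $\lambda\in\Lambda_x$ is at most $C\sum_\sigma\min\{2,\lambda|F(\sigma)|\}^p$. Since $0<r<p$, it follows that
\begin{equation}\label{Eq:w}
\sum_xw(x)^r\le C\sum_\sigma\int_0^\infty\min\{2,\lambda|F(\sigma)|\}^p\,\lambda^{-r-1}\,d\lambda\le C\|F\|_r^r.
\end{equation}

Fix $x\sim y$. Take $W_x$ and $W_y$ independent, and put $V=a(x,y)+W_y-W_x$. For $\lambda\notin\Lambda_x$,
$$\E\cos\lambda V=\mathrm{Re}\,\big(|s_\lambda(x)|^2+\psi_\lambda(x,y)\overline{s_\lambda(x)}\big)\ge1-3\delta.$$
Let $T>0$ satisfy $(Tw(x))^r\le\delta$. The Lebesgue measure of $\Lambda_x\cap(0,T]$ is at most $T^{r+1}w(x)^r\le\delta T$. The usual tail estimate for characteristic functions now gives
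$$\tfrac12\,\Prob(|V|\ge2/T)\le\E\Big(1-\frac{\sin TV}{TV}\Big)=\frac1T\int_0^T(1-\E\cos\lambda V)\,d\lambda\le5\delta.$$
Thus $\Prob(|V|\ge2/T)\le\frac15$.

On the other hand, by independence and the definition of a median, each of the events $V\ge(a+df)(x,y)$ and $V\le(a+df)(x,y)$ has probability at least $\frac14$. Hence $|(a+df)(x,y)|<2/T$. This holds for every admissible $T$, so
$$|(a+df)(x,y)|\le2\delta^{-1/r}w(x).$$
By \eqref{Eq:w}, $a+df\in C^1_r$.
\end{proof}

\section{$L^p$ cohomology of $4$-manifolds}

\subsection{Groups with polynomial Dehn function}

Suppose that the Dehn function of $\Gamma$ is polynomially bounded. By using van Kampen diagrams, we find $D\geq1$ such that
\begin{itemize}
\item[$(*)$] every closed edge path of length $n$ bounds an integral $2$-chain of $\ell^1$-norm at most $Cn^D$, supported within distance $Cn^D$ of the path.
\end{itemize}
With a suitable $C$, this holds in the universal cover of any finite complex with fundamental group $\Gamma$.

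Without property A we have no partition of unity at a fixed scale. Instead we apply Lemma \ref{Lem:local} on balls whose radius is logarithmic in the size of the cochain.

\begin{proposition}\label{Prop:radius}
Let $1<p<\infty$. Suppose that $X$ is $\ell^p$-acyclic and satisfies $(*)$. Let $z$ be a finitely supported integral $2$-cochain, and put $N=2+\|z\|_1$. Let $Z$ be a nonempty set of vertices containing all vertices of the simplices on which $dz\neq0$. Then there is a finitely supported integral $1$-cochain $b$ such that $z+db$ is supported within distance $C(\log N)^D$ of $Z$.
\end{proposition}
\begin{proof}
\textit{Step 1: a connection with decaying curvature.} For a simplex $\sigma$, let $\rho(\sigma)$ be the distance from its vertex set to $Z$. The values of $\rho$ on a simplex and on one of its faces differ by at most $1$. Hence $d_\tau=e^{\tau\rho}de^{-\tau\rho}$ is a differential on $C^*_p$, and $\|d_\tau-d\|\to0$ as $\tau\to0$. Fix $\tau>0$, independent of $z$ and $Z$, for which Lemma \ref{Lem:perturb} applies.

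Since $e^{-\tau\rho}dz=dz$, the cochain $dz$ is a $d_\tau$-cocycle. So $dz=d_\tau F'$ with $F'$ real and $\|F'\|_p\le CN$. Put $F=e^{-\tau\rho}F'$. Then $dF=dz$, and there is a real $a\in C^1_p$ with
$$da=2\pi(F-z),\qquad\|a\|_p\le CN.$$
Let $\kappa,\eta,s,\psi$ be associated with $a$. Since $z$ is integral,
\begin{equation}\label{Eq:decay}
\kappa\le2\pi|F|\le CNe^{-\tau\rho},\qquad\|s-1\|_p+\|\psi\|_p\le CN.
\end{equation}

\textit{Step 2: $\psi$ is small far from $Z$.} Put $R=\lceil K_1\log N\rceil$ and $\rho_0=K_2R^D$, where the large constants $K_2$ and then $K_1$ are chosen below. Until the last sentence of the proof, the constants $C$ do not depend on them. Note that $N\le e^{R/K_1}$ and $R\ge K_1\log2$.

Let $v$ be a vertex with $\rho(v)\ge\rho_0$. If $K_2$ is large, the chains given by $(*)$ for closed paths at $v$ of length at most $2R+1$ lie in $B(v,\rho_0/2)$. By \eqref{Eq:holonomy} and \eqref{Eq:decay},
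$$\eta(v,R)\le CR^DNe^{-\tau K_2R/2}.$$
Fix $\theta>0$ with $C_1(e^\theta-1)\le\frac12$, and let
$$\varphi(x)=\max\{0,\ e^{-\theta\operatorname{dist}(v,x)}-e^{-\theta(R-2)}\}.$$
Then $|\nabla\varphi|\le(e^\theta-1)(\varphi+e^{-\theta(R-2)})$ and $\|\varphi\|_p\le e^{CR}$. Lemma \ref{Lem:local} gives
$$\|\varphi\psi\|_p\le e^{-\theta(R-2)}\|\psi\|_p+2C_1\eta(v,R)\,e^{CR}.$$
Choose $K_2$ so large that the right-hand side is at most $CNe^{-\theta R}$, and that $\tau K_2\geq\theta$. For large $K_1$ we have $\varphi(v)\geq\frac12$, and therefore
\begin{equation}\label{Eq:small}
|\psi(v,y)|\le e^{-\theta R/2}\qquad\text{whenever }\rho(v)\ge\rho_0\text{ and }y\sim v.
\end{equation}

\textit{Step 3: $|s(v)|\ge\frac12$ whenever $\rho(v)\ge\rho_0+R$.} Otherwise \eqref{Eq:section} and \eqref{Eq:small} give $|s|\le\frac12+Re^{-\theta R/2}\le\frac34$ on $B(v,R)$. By Lemma \ref{Lem:gap}(2) and \eqref{Eq:decay},
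$$\tfrac14e^{cR/p}\le\|s-1\|_p\le Ce^{R/K_1}.$$
This is impossible if $K_1$ is large.

\textit{Step 4: rounding.} Write $s=|s|e^{if}$ with $-\pi<f\le\pi$. Let $b$ be the integer nearest to $(a+df)/2\pi$, with ties rounded towards $0$, and put $\beta=(a+df)/2\pi-b$. Both $a$ and $f$ tend to $0$ at infinity, so $b$ is a finitely supported integral $1$-cochain. Moreover
$$z+db=F-d\beta.$$
On an edge $(x,y)$ with $\rho\ge\rho_0+R$, Step 3 gives
$$|\psi(x,y)|\ge\sqrt{|s(x)s(y)|}\;|e^{2\pi i\beta(x,y)}-1|\ge2|\beta(x,y)|.$$
By \eqref{Eq:decay} and \eqref{Eq:small}, for large $K_1$ we have $|F|<\frac12$ and $|d\beta|<\frac12$ on every triangle with $\rho\geq\rho_0+R$. The integral cochain $z+db$ vanishes on these triangles. With $K_1$ and $K_2$ now fixed, $\rho_0+R\le C(\log N)^D$.
\end{proof}

We use the following criterion of Gromov; see \cite{FrigerioSisto} for a proof. A geodesic space is hyperbolic if its geodesic triangles of perimeter at most $L$ are $o(L)$-slim as $L\to\infty$.

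\begin{proposition}\label{Prop:hyperbolic}
Let $K$ be a smooth triangulation of a closed $4$-manifold, and let $1<p<\infty$. If $X$ is $\ell^p$-acyclic and $\Gamma$ has a polynomially bounded Dehn function, then $\Gamma$ is hyperbolic.
\end{proposition}
\begin{proof}
Let $X^*$ be the dual cell decomposition of $X$. We measure distances in its $1$-skeleton, which is quasi-isometric to $X^0$ and to $\Gamma$. Let $c_0$ bound the perimeters of its $2$-cells. Poincar\'e duality identifies integral $k$-chains of $X^*$ with finitely supported integral $(4-k)$-cochains of $X$, and identifies $\partial$ with $\pm d$.

Let $\gamma$ be a closed edge path in $X^*$ of length at most $L$, where $L\ge2$. Fill it by $(*)$ and apply Proposition \ref{Prop:radius} to the dual cochain, with $Z$ the set of vertices of the $4$-simplices that $\gamma$ visits. We obtain a $2$-chain $\Sigma$ with $\partial\Sigma=\gamma$, all of whose vertices lie within distance $\ell=C(\log L)^D$ of the vertices of $\gamma$.

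Suppose that $\gamma$ is a geodesic edge path $\gamma_1$ starting at $x$, followed by an edge path $\gamma_2$. We claim that every vertex $w$ of $\gamma_1$ lies within distance $3\ell+c_0$ of $\gamma_2$.

Assume not, and let $U=\{v:\operatorname{dist}(x,v)>\operatorname{dist}(x,w)\}$. Call an edge \textit{crossing} if exactly one of its ends is in $U$. Its other end $v$ then satisfies $\operatorname{dist}(x,v)=\operatorname{dist}(x,w)$. Call a crossing edge \textit{near} if $\operatorname{dist}(v,w)\le2\ell$. If $v$ is within $\ell$ of $\gamma_1$, the edge is near, because $\gamma_1$ is a geodesic from $x$. If $v$ is within $\ell$ of $\gamma_2$, then $\operatorname{dist}(v,w)>2\ell+c_0$. So in each cell of $\Sigma$, either all crossing edges are near or none is.

Let $\omega$ be the $1$-cochain equal to $d1_U$ on near edges and to $0$ on all other edges. Then $d\omega$ vanishes on the cells of $\Sigma$, so $\omega(\gamma)=0$. But $\gamma_1$ contains exactly one crossing edge, which is near, and $\gamma_2$ contains no near edge. Hence $\omega(\gamma)=1$. This contradiction proves the claim.

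Now take a geodesic triangle of perimeter at most $L$, and a side of length at least $2$. Let $\gamma_1$ be the maximal edge path in this side. The rest of the triangle contains an edge path $\gamma_2$, of no greater length, which joins the ends of $\gamma_1$. By the claim, the triangle is $(3\ell+c_0+1)$-slim. Since $\ell=o(L)$, the group $\Gamma$ is hyperbolic.
\end{proof}

\subsection{Main result and proof}

We need one result from higher index theory.

\begin{theorem}[{\cite{Lott}, \cite[Chapter 12]{Lueck}, \cite{YuEmbedding}, \cite{Higson}}]\label{Thm:index}
Let $M$ be a closed aspherical smooth manifold with fundamental group $\Gamma$. If the assembly map $K_*(B\Gamma)\to K_*(C^*_r\Gamma)$ is rationally injective, then $\widetilde M$ is not $\ell^2$-acyclic. The hypothesis holds when $\Gamma$ has property A.
\end{theorem}

\begin{theorem}\label{Thm:four}
Let $M$ be a closed connected smooth $4$-manifold. Suppose that $M$ is not aspherical, or that $\pi_1(M)$ has property A, or that $\pi_1(M)$ has a polynomially bounded Dehn function. Then $\ell^pH^*(\widetilde M)\ne0$ for all $p\in(1,\infty)$.
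\end{theorem}
\begin{proof}
Passing to a double cover changes neither the hypotheses nor the conclusion, so we may assume that $M$ is oriented. Let $K$ be a smooth triangulation of $M$, and suppose that $X=\widetilde M$ is $\ell^p$-acyclic.

By Corollary \ref{Cor:aspherical}, $M$ is aspherical. If $\Gamma$ has a polynomially bounded Dehn function, then it is hyperbolic by Proposition \ref{Prop:hyperbolic}, and so it has finite asymptotic dimension \cite{Roe}. Thus $\Gamma$ has property A in both remaining cases.

By Lemma \ref{Lem:duality}(1), we may assume that $p\geq2$. Then $\ell^2H^k(X)=0$ for $k\le2$, by Theorem \ref{Thm:monotone} if $p>2$ and by assumption if $p=2$. By Lemma \ref{Lem:duality}(2), $X$ is $\ell^2$-acyclic. This contradicts Theorem \ref{Thm:index}.
\end{proof}

Corollary \ref{Cor:aspherical} and Theorem \ref{Thm:index} also give the following.

\begin{corollary}\label{Cor:Novikov}
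The zero-in-the-spectrum conjecture holds for every closed smooth $4$-manifold whose fundamental group has a rationally injective reduced assembly map.
\end{corollary}

\begin{remark}\label{Rem:five}
The dimensions in Theorems \ref{Thm:two} and \ref{Thm:four} are optimal. Farber and Weinberger \cite{FW} construct a finite $3$-complex $K$ with fundamental group $F_2\times F_2\times F_2$ whose universal cover is $\ell^2$-acyclic. A standard thickening turns it into a closed $5$-manifold with the same properties, as follows.

Let $W_0$ be a smooth regular neighbourhood of the $2$-skeleton of $K$ in $\R^6$. The inclusion $\partial W_0\to W_0$ is $3$-connected. By general position, the attaching maps of the $3$-cells are represented by disjoint embedded $2$-spheres in $\partial W_0$. Their normal bundles have rank $3$ and are stably trivial, hence trivial. Attaching $3$-handles gives a compact oriented $6$-manifold $W\simeq K$, and $\partial W\to W$ is $2$-connected. With coefficients in $\ell^2\Gamma$, the homology and cohomology of $W$ vanish. By Lefschetz duality so does the cohomology of $(W,\partial W)$, and hence that of $\partial W$.
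\end{remark}

\section{Open problems}

We close with three questions that our arguments leave unanswered.

\begin{question}
Does the zero-in-the-spectrum conjecture hold for all closed aspherical $4$-manifolds?
\end{question}
By Theorem \ref{Thm:four} and Corollary \ref{Cor:Novikov}, the fundamental group of a smooth counterexample would have a superpolynomial Dehn function, and its reduced assembly map would not be rationally injective.

\begin{question}
Do Proposition \ref{Prop:global} and Theorem \ref{Thm:monotone} hold without property A?
\end{question}
In their proofs, property A is used only to sum the estimates of Lemma \ref{Lem:local}.

\begin{question}
Let $M$ be a closed aspherical manifold of dimension at least $5$ whose fundamental group has finite asymptotic dimension. Is $\ell^pH^*(\widetilde M)\neq0$ for all $p\in(1,\infty)$?
\end{question}
The proof of Theorem \ref{Thm:four} reaches the exponent $2$ through vanishing up to the middle degree. In high dimensions this would require an analogue of Theorem \ref{Thm:monotone} in degrees above $2$.

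\end{document}
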